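\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariance of the multiplicity of foliations]{Differential and bi-Lipschitz invariance of the multiplicity of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for every $n$, that the algebraic multiplicity of a holomorphic foliation of dimension one or of codimension one in $(\C^n,0)$ is preserved by topological equivalences having an invertible derivative at the origin. This was known for $n=2$. For foliations by curves we also prove bi-Lipschitz invariance in $\C^3$ when there is a separatrix, and in $\C^n$ when one of the two foliations has a non-degenerate characteristic direction.
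\end{abstract}

\maketitle

\section{Introduction}

The algebraic multiplicity $\nu(\F)$ of a germ of holomorphic foliation is the vanishing order of a vector field, or of a $1$-form, that defines $\F$ and has zeros in codimension at least two. In 2009, R.~Rosas \cite{R09} obtained the following result.

\begin{theorem}[Rosas]\label{rosas}
Let $h$ be a topological equivalence between two holomorphic foliations $\F$ and $\wt\F$ in $(\C^2,0)$. If $h$ and $h^{-1}$ are differentiable at the origin, then $\nu(\F)=\nu(\wt\F)$.
\end{theorem}

It is the planar analogue of the theorem of Y.-N.~Gau and J.~Lipman \cite{GL} on the multiplicity of analytic sets, and a partial answer to the following counterpart of Zariski's multiplicity question.

\begin{enumerate}[leftmargin=*]
\item[]{\bf Question A.} Do topologically equivalent foliations in $(\C^n,0)$ have the same algebraic multiplicity?
\end{enumerate}

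J.-F.~Mattei asked this for $n=2$. For foliations by curves and arbitrary $n$ it is Conjecture~1 in \cite{CRS}. In the plane, the answer is positive for generalized curves \cite{CLS}, for foliations of second type with convergent separatrices \cite{GM}, and for bi-Lipschitz equivalences \cite{R16}.

Much less is known for $n\geq 3$. Rosas \cite{R10} treated foliations by curves when $h$ is a $C^1$ diffeomorphism, and when $h$ lifts to a homeomorphism of the blow-up of the origin. L.~C\^amara, F.~Reis and J.~E.~Sampaio \cite{CRS} showed that having a non-nilpotent linear part is a topological invariant. They also proved bi-Lipschitz invariance of $\nu$ when \emph{each} of the two foliations has a separatrix on whose tangent line the initial part of the vector field does not vanish. In codimension one, some hypothesis on $h$ is needed, by the counterexample to Zariski's question announced in \cite{OAI} (see Remark~\ref{needed}).

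Our main purpose is to settle the differentiable version of Question~A in every dimension. The same method applies to bi-Lipschitz equivalences. We prove that a topological equivalence $h$ preserves $\nu$ in each of the following situations. The singularities need not be isolated.
\begin{enumerate}
\item The foliations have dimension one or codimension one, $n$ is arbitrary, and $h$ has an invertible derivative at the origin (Theorem~\ref{main}).
\item The foliations have dimension one, $n$ is arbitrary, $h$ is bi-Lipschitz, and one of them has a non-degenerate characteristic direction (Theorem~\ref{lip}).
\item The foliations have dimension one, $n=3$, $h$ is bi-Lipschitz, and one of them has a separatrix (Theorem~\ref{three}).
\end{enumerate}
The bi-Lipschitz problem is not settled completely. In $\C^3$, the only case left concerns foliations that have neither a separatrix nor a non-degenerate characteristic direction. Foliations without a separatrix exist by \cite{GoL}.

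We compare initial parts through the derivative of $h$, as is done for analytic sets in \cite{GL,S20}, or through limits of rescalings of $h$, as in \cite{S16}. The difficulty is that the initial part may vanish on a hypersurface, so that the foliation it defines does not determine $\nu$. We recover the missing information from the function relating the complex times of the two flows. A function of this kind is used in \cite{CLS} for the Milnor number, and the tangent bundle of the foliation plays a related role in \cite{R10}. Here the point is that its winding numbers vanish, and still vanish in the limit.

Section~\ref{prelim} introduces the time function and the limits. Section~\ref{secdiff} contains the differentiable case, Section~\ref{seclip} the bi-Lipschitz case in arbitrary dimension, and Section~\ref{secthree} the case of $\C^3$.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq2$, and $\wind$ denotes the winding number of a loop in $\C^*$. We write $a\approx b$ when $a/b$ is bounded above and below by positive constants.

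\subsection{Foliations and equivalences}

A foliation of dimension one in $(\C^n,0)$ is given by a holomorphic vector field $Z$, and one of codimension one by an integrable holomorphic $1$-form $\omega$. In both cases the zero set, called the singular set, has codimension at least two. We assume that it contains the origin. The {\bf initial part} is the non-zero homogeneous part of lowest degree of the coefficients, and $\nu(\F)$ is its degree.

\begin{definition}
A {\bf topological equivalence} is a homeomorphism between neighbourhoods of $0$ that fixes $0$ and maps the singular set onto the singular set and leaves onto leaves.
\end{definition}

A leaf meets a flow box in countably many plaques, so an equivalence locally maps plaques onto plaques. We always take its domain to be a ball. The complement of the singular set in this ball is simply connected.

\begin{definition}
A {\bf separatrix} of $Z$ is an irreducible invariant curve germ at $0$ that is not contained in the singular set. If $W$ is the initial part of $Z$, a line $\C v$ with $W(v)=cv$ and $c\neq0$ is a {\bf non-degenerate characteristic direction}.
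\end{definition}

Besides the Remmert--Stein and Hurwitz theorems, we use two known results.

\begin{theorem}[see \cite{NP} and {\cite[Theorem 6.1]{FS}}]\label{curves}
Germs of complex analytic curves that are bi-Lipschitz homeomorphic for the outer metric have the same multiplicity. In particular, a curve germ that is bi-Lipschitz homeomorphic to $(\C,0)$ is smooth.
\end{theorem}

\begin{theorem}[Bishop, see {\cite[\S15]{Ch}}]\label{bishop}
If complex analytic curves in a ball have uniformly bounded areas and converge as closed sets, then their limit is a complex analytic curve or is empty.
\end{theorem}

\subsection{The time function}

Let $W,\wt W$ be holomorphic vector fields without zeros on open sets $\Omega,\wt\Omega$, with complex flows $\Phi,\wt\Phi$. Let $H\colon\Omega\to\wt\Omega$ be a homeomorphism that maps leaves onto leaves. We call $H$ an {\bf equivalence on $\Omega$}. Using flow boxes, we obtain near $\Omega\times\{0\}\subset\Omega\times\C$ a unique continuous function $T$ such that $T(x,0)=0$ and
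\begin{equation}\label{time}
H(\Phi_\tau(x))=\wt\Phi_{T(x,\tau)}(H(x)).
\end{equation}
The map $\tau\mapsto T(x,\tau)$ is injective near $0$, locally uniformly in $x$. Thus $T(x,\tau)\neq0$ for small $\tau\ne0$, and the local degree of $T(x,\cdot)$ at $0$ is $\pm1$.

\begin{definition}
The equivalence $H$ is {\bf untwisted} if $\wind T(\gamma(\cdot),\tau)=0$ for every loop $\gamma$ in $\Omega$ and all sufficiently small $\tau\neq 0$.
\end{definition}

\begin{lemma}\label{simply}
An equivalence on a simply connected open set is untwisted.
\end{lemma}

\begin{proof}
Choose a continuous function $\varepsilon\colon\Omega\to(0,1)$ such that $T(x,\tau)$ is defined and non-zero for $0<|\tau|\le\varepsilon(x)$. The map $x\mapsto T(x,\varepsilon(x))$ from $\Omega$ to $\C^*$ has winding number zero on every loop. On a given loop it is homotopic to $T(\cdot,\tau)$ for all small $\tau\neq0$.
\end{proof}

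\subsection{Limits of equivalences}

Let $h$ be a topological equivalence between $Z$ and $\wt Z$. Given points $a_j\to0$ and positive numbers $r_j\to0$, $c_j$, $\tilde c_j$, put
$$
Z_j(x)=\frac{Z(a_j+r_jx)}{c_j},\quad
\wt Z_j(x)=\frac{\wt Z(h(a_j)+r_jx)}{\tilde c_j},\quad
h_j(x)=\frac{h(a_j+r_jx)-h(a_j)}{r_j}.
$$
By Lemma~\ref{simply}, $h_j$ is an untwisted equivalence between $Z_j$ and $\wt Z_j$ outside their zeros.

\begin{definition}
A triple $(W,\wt W,H)$ is a {\bf limit} of $h$ if $W,\wt W$ are not identically zero, $H$ is a homeomorphism of $\C^n$ and, for some choice as above,
$$Z_j\to W,\qquad \wt Z_j\to\wt W,\qquad h_j\to H,\qquad h_j^{-1}\to H^{-1}$$
uniformly on compact sets.
\end{definition}

In that case $H(0)=0$, and $(\wt W,W,H^{-1})$ is a limit of $h^{-1}$. If $h$ is bi-Lipschitz, the Arzel\`a--Ascoli theorem shows that the last two convergences hold along a subsequence, and that $H$ is bi-Lipschitz.

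\begin{lemma}\label{limit}
Let $(W,\wt W,H)$ be a limit of $h$. Then $H$ is an untwisted equivalence between $W$ and $\wt W$ on
$$\Omega=\{x;\ W(x)\neq0\text{ and }\wt W(H(x))\neq0\}.$$
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be compact, and let $\Phi^j,\wt\Phi^j$ be the flows of $Z_j,\wt Z_j$. There are $\sigma,\eta>0$ with the following property. For large $j$ and $y$ near $H(K)$, the map $s\mapsto\wt\Phi^j_s(y)$ is defined and injective on $\{|s|\le\sigma\}$, and $|\wt\Phi^j_s(y)-y|>\eta$ when $|s|=\sigma$. We may assume the same for the flow of $\wt W$.

By uniform convergence, there is $\tau_0>0$ such that, for large $j$, $x\in K$ and $0<|\tau|\le\tau_0$,
$$\Phi^j_\tau(x)\ne x,\qquad \Phi_\tau(x)\neq x,\qquad |h_j(\Phi^j_\tau(x))-h_j(x)|\le\eta.$$
The disc $\tau\mapsto h_j(\Phi^j_\tau(x))$ lies in a leaf and does not meet the boundary of the plaque $\{\wt\Phi^j_s(h_j(x));\,|s|\le\sigma\}$. So it stays in this plaque. Hence the time function $T_j$ of $h_j$ is defined on $K\times\{|\tau|\le\tau_0\}$, satisfies $|T_j|<\sigma$, and does not vanish for $\tau\neq0$.

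If $(x_j,\tau_j)\to(x,\tau)$, every limit value $s$ of $T_j(x_j,\tau_j)$ satisfies $\wt\Phi_s(H(x))=H(\Phi_\tau(x))$. This equation has at most one solution with $|s|\le\sigma$. Thus $T_j$ converges uniformly to a continuous function $T$ that satisfies \eqref{time} and does not vanish for $\tau\neq0$. It follows that $H$ maps plaques into plaques, and by symmetry so does $H^{-1}$.

Now let $K$ be the image of a loop $\gamma$. The number $\wind T_j(\gamma(\cdot),\tau)$ does not depend on $\tau$ for $0<|\tau|\le\tau_0$, so it is zero. Letting $j\to\infty$, we get $\wind T(\gamma(\cdot),\tau)=0$.
\end{proof}

\section{Proof of Gau--Lipman's Theorem for foliations}\label{secdiff}

\begin{theorem}\label{main}
Let $\F,\wt\F$ be holomorphic foliations in $(\C^n,0)$, both of dimension one or both of codimension one. Let $h$ be a topological equivalence between them. If $h$ has a derivative at the origin and $Dh_0\colon\R^{2n}\to\R^{2n}$ is an isomorphism, then $\nu(\F)=\nu(\wt\F)$.
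\end{theorem}

\begin{proof}
Write $A=Dh_0$, $\nu=\nu(\F)$ and $\tilde\nu=\nu(\wt\F)$. Since $|h(x)|\approx|x|$ near $0$, the inverse of $h$ has derivative $A^{-1}$ at the origin. By symmetry, it suffices to prove that $\nu\le\tilde\nu$.

Let $W,\wt W$ be the initial parts of the defining vector fields or $1$-forms. Take $a_j=0$, $r_j\to0$, $c_j=r_j^{\nu}$ and $\tilde c_j=r_j^{\tilde\nu}$. The rescaled coefficients converge to those of $W$ and $\wt W$, while $h_j\to A$ and $h_j^{-1}\to A^{-1}$.

The set $A^{-1}(\{\wt W=0\})$ has real dimension at most $2n-2$, so the union of the circles $\{e^{i\theta}x\}$ that meet it has measure zero. We can therefore fix $x_0$ such that, along $\gamma(\theta)=e^{i\theta}x_0$, neither $W$ nor $\wt W\circ A$ vanishes. Note that
\begin{equation}\label{hopf}
W(\gamma(\theta))=e^{i\nu\theta}W(x_0).
\end{equation}

We will show in both cases that
\begin{equation}\label{key}
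\wt W(A\gamma(\theta))=p(\theta)\,e\quad\text{with}\quad \wind p=\pm\nu,
\end{equation}
where $e$ is a fixed non-zero vector or covector and $p$ is a loop in $\C^*$. This implies the theorem. Indeed, $A\gamma(\theta)=e^{i\theta}v_++e^{-i\theta}v_-$ for fixed $v_\pm\in\C^n$, and $\wt W$ has degree $\tilde\nu$. So $p(\theta)=e^{-i\tilde\nu\theta}Q(e^{i\theta})$ for a polynomial $Q$ of degree at most $2\tilde\nu$. By the argument principle, $|\wind p|\le\tilde\nu$.

\begin{claim}\label{claimcurves}
Equation \eqref{key} holds for foliations of dimension one.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimcurves}]
By Lemma~\ref{limit}, $A$ is an untwisted equivalence near $\gamma$. Expanding \eqref{time}, we obtain $T=O(|\tau|)$ and
\begin{equation}\label{expand}
A(\tau W(x))=T(x,\tau)\,\wt W(Ax)+O(|\tau|^2),
\end{equation}
uniformly for $x$ on $\gamma$. Hence $A$ maps the line $\C W(x)$ onto the line $\C\wt W(Ax)$. By \eqref{hopf} the first line is constant along $\gamma$, so the second is a fixed line $\C e$. Write
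$$\wt W(A\gamma(\theta))=p(\theta)e,\qquad A(e^{i\nu\theta}W(x_0))=q(\theta)e.$$
The loop $q$ is the image of $e^{i\nu\theta}$ under an $\R$-linear automorphism of $\C$, so $\wind q=\pm\nu$. By \eqref{expand}, $T(\gamma(\theta),\tau)/\tau$ converges uniformly to $q(\theta)/p(\theta)$ as $\tau\to0^+$. Since $A$ is untwisted, $\wind p=\wind q$.
\end{proof}

\begin{claim}\label{claimforms}
Equation \eqref{key} holds for foliations of codimension one.
\end{claim}

\begin{proof}[Proof of Claim \ref{claimforms}]
We replace the time function by a transverse coordinate. Let $\omega$ be integrable and $\omega(y)\neq0$. Let $N(y)$ be the vector orthogonal to $\ker\omega(y)$ with $\omega(y)(N(y))=1$. In the coordinates $y+sN(y)+z$, where $z\in\ker\omega(y)$, the leaves are given by $ds=\sum b_i(s,z)\,dz_i$ with $b_i(0,0)=0$. Integrating along the segment from $z$ to $0$ gives a holomorphic first integral $u_y$ such that
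$$u_y(y+sN(y))=s,\qquad du_y(y)=\omega(y).$$

Apply this to the rescaled forms $\omega_j\to W$ and $\tilde\omega_j\to\wt W$, and to their limits, which are integrable. We get $N_j,u^j_y,\tilde u^j_y$ and $N,u_y,\tilde u_y$. Let $y$ range near $\gamma$ in the source and near $A\gamma$ in the target. By continuous dependence for differential equations, for large $j$ these first integrals are defined on balls of a fixed radius, depend continuously on $y$, and converge uniformly. For a small enough radius, their zero sets lie in plaques that are graphs over the $z$-space with slope at most one. In particular, any zero $y'$ is joined to $y$ by a path in a leaf that stays within distance $2|y'-y|$ of $y$.

Put
$$\kappa_j(x,\tau)=\tilde u^j_{h_j(x)}\big(h_j(x+\tau N_j(x))\big).$$
There is $\tau_0>0$, independent of large $j$, such that $\kappa_j(x,\tau)\neq0$ for $x$ on $\gamma$ and $0<|\tau|\le\tau_0$. Indeed, if $\kappa_j(x,\tau)=0$, then $h_j(x)$ and $h_j(x+\tau N_j(x))$ are joined by a small path in a leaf. The maps $h_j$ and $h_j^{-1}$ are equicontinuous on compact sets. So, for small $\tau_0$, the preimage of this path lies in the domain of $u^j_x$. Then $\tau=u_x^j(x+\tau N_j(x))=u^j_x(x)=0$.

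For fixed $j$, the same argument shows that $\kappa_j(x,\tau)$ is defined and non-zero for small $\tau\ne0$, locally uniformly on the whole regular set of $\omega_j$. That set is simply connected. As in Lemma~\ref{simply}, we conclude that
\begin{equation}\label{kappa}
\wind\kappa_j(\gamma(\cdot),\tau)=0\qquad\text{for }0<|\tau|\le\tau_0.
\end{equation}

Let $x$ be a point of $\gamma$. The function $\tilde u^j_{h_j(x)}\circ h_j$ vanishes on a plaque of $\omega_j$ through $x$ of fixed size. In the limit, $\tilde u_{Ax}\circ A$ vanishes on a plaque of $W$ through $x$. Differentiating, we get $A(\ker W(x))=\ker\wt W(Ax)$. By \eqref{hopf}, these hyperplanes are constant along $\gamma$. So $\wt W(A\gamma(\theta))=p(\theta)e$ for a fixed complex linear form $e$, and $e\circ A$ induces an $\R$-linear isomorphism from $\C N(x_0)$ to $\C$.

Finally, $N(\gamma(\theta))=e^{-i\nu\theta}N(x_0)$. For small $\tau>0$ we thus have, uniformly in $\theta$,
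$$\lim_{j\to\infty}\kappa_j(\gamma(\theta),\tau)=\tau\,p(\theta)\,e\big(A(e^{-i\nu\theta}N(x_0))\big)+O(\tau^2).$$
The last factor of the leading term is a loop in $\C^*$ with winding number $\pm\nu$. By \eqref{kappa}, $\wind p=\pm\nu$.
\end{proof}

The two claims complete the proof of the theorem.
\end{proof}

If $h$ and $h^{-1}$ are both differentiable at $0$, then $Dh_0$ is invertible. So Theorem~\ref{main} contains Theorem~\ref{rosas}. It also gives the following.

\begin{corollary}
The algebraic multiplicity of every singular holomorphic foliation in $(\C^3,0)$ is invariant under topological equivalences that are differentiable at the origin together with their inverses.
\end{corollary}

\begin{remark}\label{needed}
In codimension one, the hypothesis on $h$ cannot simply be dropped. The preprint \cite{OAI} gives functions $f,g$ with isolated critical points in $\C^4$, of orders four and five, whose zero sets are ambiently homeomorphic. By the theorems of King \cite{King} and Saeki \cite{Saeki}, they are then topologically right equivalent up to complex conjugation. So $df$ and $dg$ define topologically equivalent foliations of multiplicities three and four. We do not use this example in any proof.
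\end{remark}

\section{Bi-Lipschitz equivalences in any dimension}\label{seclip}

From now on, all foliations have dimension one. We first show that limits of bi-Lipschitz equivalences preserve zero sets, including their components of codimension one.

\begin{lemma}\label{zeros}
If $(W,\wt W,H)$ is a limit of a bi-Lipschitz equivalence, then
$$H(\{W=0\})=\{\wt W=0\}.$$
\end{lemma}

\begin{proof}
Let $W(x_0)\neq0$ and $y_0=H(x_0)$. By symmetry, it suffices to show that $\wt W(y_0)\neq0$. For large $j$, the field $Z_j$ has no zeros in a fixed neighbourhood of $x_0$. So $\wt Z_j$ has none in a fixed neighbourhood of $y_0$.

\begin{claim}\label{tangents}
There is a line $\Lambda$ such that, whenever $y_j\to y_0$, the lines $\C\wt Z_j(y_j)$ converge to $\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{tangents}]
On a small closed disc $D$ centred at $0$, put
$$\psi_j(\tau)=h_j\big(\Phi^j_\tau(h_j^{-1}(y_j))\big),\qquad \psi(\tau)=H(\Phi_\tau(x_0)).$$
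These are uniformly bi-Lipschitz embeddings, and $\psi_j\to\psi$ uniformly. In a fixed small ball around $y_0$, the sets $\psi_j(D)$ are closed complex curves of bounded area. By Theorem~\ref{bishop}, $\psi(D)$ is a complex curve near $y_0$. By Theorem~\ref{curves}, it is smooth there. Let $\Lambda$ be its tangent line, which does not depend on the sequence $y_j$.

Choose affine coordinates $(z,w)\in\C\times\C^{n-1}$ centred at $y_0$, with $\Lambda$ as the $z$-axis. Shrink $D$ so that $z\circ\psi$ is injective on $D$. Choose $\delta>0$ such that $|z\circ\psi|>2\delta$ on $\partial D$. For large $j$, the map $z\circ\psi_j$ has degree $\pm1$ over $\{|z|<\delta\}$. Over this disc, $z$ is a proper holomorphic function on the curve $\psi_j(D)$, so it has exactly one sheet. Thus that part of $\psi_j(D)$ is the graph of a holomorphic map. These maps converge uniformly to the one whose graph lies in $\psi(D)$. Their derivatives converge near $0$, and the claim follows.
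\end{proof}

The claim also holds along subsequences. Hence there is a linear form $\ell$ such that $|\wt Z_j|\le|\ell(\wt Z_j)|$ on a fixed ball around $y_0$, for all large $j$. In particular, $\ell(\wt Z_j)$ has no zeros on this ball. Its limit $\ell(\wt W)$ is not identically zero, since $|\wt W|\le|\ell(\wt W)|$ there. By Hurwitz's theorem, $\ell(\wt W(y_0))\neq0$.
\end{proof}

For isolated singularities, the first part of the next lemma combines \cite[Theorem~B]{CLS} with Theorem~\ref{curves}, as in \cite{CRS}. We need it for vector fields that may vanish on hypersurfaces.

\begin{lemma}\label{index}
Let $W,\wt W$ be holomorphic vector fields near $0\in\C^n$. Let $S,\wt S$ be closed sets containing the origin and the respective zero sets. Let $H$ be a bi-Lipschitz homeomorphism with $H(0)=0$ and $H(S)=\wt S$ that is an untwisted equivalence outside $S$. Let $C$ be an irreducible invariant curve germ with $C\cap S=\{0\}$.
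\begin{enumerate}[label={\rm(\roman*)}]
\item $\wt C=H(C)$ is an irreducible invariant curve germ with the same multiplicity as $C$. If $\phi,\tilde\phi$ are Puiseux parametrizations of $C,\wt C$, then
$$\ord(W\circ\phi)=\ord(\wt W\circ\tilde\phi).$$
\item If $W,\wt W$ are homogeneous, $S,\wt S$ are complex cones and $C$ is a line, then $\deg W=\deg\wt W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\wt C\setminus\{0\}$ is closed in a punctured neighbourhood of $0$, and it is locally a plaque. By the Remmert--Stein theorem, $\wt C$ is an analytic curve. It is irreducible because it is homeomorphic to a disc. By Theorem~\ref{curves}, $C$ and $\wt C$ have the same multiplicity $m$.

Write $W\circ\phi=a\,\phi'$ and $\wt W\circ\tilde\phi=\tilde a\,\tilde\phi'$, where $a,\tilde a$ are meromorphic germs. Since $\ord\phi'=\ord\tilde\phi'=m-1$, we must show that $\ord a=\ord\tilde a$. The map $g=\tilde\phi^{-1}\circ H\circ\phi$ is a homeomorphism of $(\C,0)$, of some degree $\epsilon=\pm1$. Let $t$ run once around a fixed small circle, and let $\tau>0$ be small. The flow of $a\,\partial_t$ at time $\tau$ moves $t$ to $t+\xi$, where $\xi=\tau a(t)+O(\tau^2)$. By \eqref{time},
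$$g(t+\xi)-g(t)=T(\phi(t),\tau)\,\tilde a(g(t))\,(1+o(1))\qquad(\tau\to0).$$
Since $g$ is injective, the loops $g(st+\xi)-g(st)$, $0\le s\le1$, avoid $0$. So the left side has the winding number of $g(\xi)$, which is $\epsilon\ord a$. Since $H$ is untwisted, the right side has winding number $\epsilon\ord\tilde a$.

(ii) Here $\ord(W\circ\phi)=\deg W$, and $\wt C$ is smooth. On $C$ we have $\dist(x,S)\approx|x|$. So $\dist(y,\wt S)\approx|y|$ on $\wt C$, and the tangent line of $\wt C$ is not contained in $\wt S$. Hence $\ord(\wt W\circ\tilde\phi)=\deg\wt W$, and (i) applies.
\end{proof}

\begin{theorem}\label{lip}
Let $\F,\wt\F$ be bi-Lipschitz equivalent foliations by curves in $(\C^n,0)$. If $\F$ has a non-degenerate characteristic direction, then $\nu(\F)=\nu(\wt\F)$.
\end{theorem}

\begin{proof}
Rescaling at $a_j=0$ gives a limit $(W,\wt W,H)$ in which $W,\wt W$ are the initial parts. Let $S,\wt S$ be their zero sets. By Lemmas~\ref{zeros} and~\ref{limit}, $H(S)=\wt S$ and $H$ is an untwisted equivalence outside $S$. A non-degenerate characteristic direction is an invariant line of $W$ that meets $S$ only at $0$. Now apply Lemma~\ref{index}(ii).
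\end{proof}

The tangent line of a separatrix is a non-degenerate characteristic direction as soon as the initial part does not vanish on it. So Theorem~\ref{lip} contains the criterion of \cite{CRS} recalled in the Introduction.

\section{Bi-Lipschitz equivalences in dimension three}\label{secthree}

\begin{theorem}\label{three}
Let $\F,\wt\F$ be bi-Lipschitz equivalent foliations by curves in $(\C^3,0)$. If $\F$ has a separatrix, then $\nu(\F)=\nu(\wt\F)$.
\end{theorem}

We will rescale at points of the separatrix, at all scales smaller than the distance to the origin. The resulting limits are handled by the following proposition.

\begin{proposition}\label{cylinder}
Let $(W,\wt W,H)$ be a limit of a bi-Lipschitz equivalence in $\C^3$. Assume that $W,\wt W$ are homogeneous and invariant under translation along complex lines $L,\wt L$ through $0$, respectively, and that $H(L)=\wt L$. Then $\deg W=\deg\wt W$.
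\end{proposition}

\begin{proof}
Choose unitary coordinates $(x,y)\in\C^2\times\C$ with $L=\{x=0\}$. Write
$$W=P(x)\,V,\qquad V=(X_1(x),X_2(x),Y(x)),$$
where $X_1,X_2,Y$ are binary forms of some degree $k$ with no common factor. Then $V$ has no zeros outside $L$, and the zero set of $P$ is a finite, possibly empty, union of planes containing $L$. We use the same notation with tildes in the target.

\begin{claim}\label{saturated}
$H$ is an untwisted equivalence between $V$ and $\wt V$ on $\C^3\setminus L$.
\end{claim}

\begin{proof}[Proof of Claim \ref{saturated}]
Take a flow box of $V$ outside $L$ whose image lies in a flow box of $\wt V$. Let $u$ be a submersion whose fibres are the plaques of the latter. By Lemmas~\ref{zeros} and~\ref{limit}, $u\circ H$ is locally constant along the leaves of $V$ wherever $P\neq0$.

If a plaque is not contained in $\{P=0\}$, it meets this set in a discrete subset. So $u\circ H$ is constant on it. Such plaques are dense, and hence $u\circ H$ is constant on every plaque. The same holds for $H^{-1}$. Since $\C^3\setminus L$ is simply connected, Lemma~\ref{simply} applies.
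\end{proof}

\begin{claim}\label{factor}
$\deg P=\deg\wt P$.
\end{claim}

\begin{proof}[Proof of Claim \ref{factor}]
By Lemma~\ref{zeros}, $H$ maps $\{P=0\}\setminus L$ onto $\{\wt P=0\}\setminus\wt L$. So it matches the planes of $P$ with those of $\wt P$. Let $\gamma$ be a small meridian of one of the planes. Let $e$ be its multiplicity in $P$, and let $\tilde e$ be the multiplicity of its image in $\wt P$. Then $\wind(P\circ\gamma)=e$ and $\wind(\wt P\circ H\circ\gamma)=\pm\tilde e$.

Let $T_W$ and $T_V$ be the time functions of the two pairs of vector fields. For $p$ on $\gamma$, flowing along $W$ for a small time $\tau$ is the same as flowing along $V$ for a time $s=\tau P(p)+O(\tau^2)$. The same holds in the target. Hence
$$T_V(p,s)=T_W(p,\tau)\,\wt P(H(p))\,(1+o(1))\qquad(\tau\to0).$$
Both equivalences are untwisted, and $T_V$ has local degree $\pm1$ in $s$. So the left side has winding number $\pm e$, and the right side has winding number $\pm\tilde e$. Thus $e=\tilde e$. Summing over the planes gives the claim.
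\end{proof}

It remains to prove that $k=\tilde k$. Put $X=(X_1,X_2)$. Suppose first that $X(x_0)=cx_0$ for some $x_0\neq0$ and $c\neq0$. Then $v=(x_0,Y(x_0)/c)$ satisfies $V(v)=cv$ and $v\notin L$. By Claim~\ref{saturated} and Lemma~\ref{index}(ii) with $S=L$, we get $k=\tilde k$. The same argument applies if $\wt X$ has such a point.

We may therefore assume that, outside $L$, the form
$$\Delta=x_1X_2-x_2X_1$$
vanishes exactly where $X$ does, and likewise for $\wt\Delta$. Put $\Pi=\{\Delta=0\}\subset\C^3$.

\begin{claim}\label{planes}
$H(\Pi)=\wt\Pi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{planes}]
If $x\neq0$ and $\Delta(x)=0$, then $\{x\}\times\C$ is a leaf of $V$. Its image is a closed connected complex curve at bounded distance from $\wt L$. The projection of this curve to the $y$-axis is proper, so it is a finite branched covering. The symmetric functions of the values of $x_1$, or of $x_2$, on its fibres are bounded entire functions. Hence $x$ is constant on the curve, and $\wt X$ vanishes on it. This gives $H(\Pi)\subset\wt\Pi$. The reverse inclusion follows by symmetry.
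\end{proof}

If $\Delta\equiv0$, then also $\wt\Delta\equiv0$. In that case $X\equiv\wt X\equiv0$, so $Y$ and $\wt Y$ are constants and $k=\tilde k=0$. Otherwise, $\Delta$ and $\wt\Delta$ are non-zero forms of degrees $k+1$ and $\tilde k+1$, and $H$ matches their planes. The next claim then gives $k=\tilde k$.

\begin{claim}\label{escape}
A plane $\Pi_0\subset\Pi$ has the same multiplicity in $\Delta$ as $H(\Pi_0)$ has in $\wt\Delta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{escape}]
Call these multiplicities $o$ and $\tilde o$. We will read $o$ from the length that a leaf needs in order to move away from $\Pi_0$. For $p\notin L$, put
$$\alpha(p)=\frac{\dist(p,\Pi_0)}{\dist(p,L)}.$$
Measure paths in the metric $|dp|/\dist(p,L)$. For small fixed $\beta>0$ and $0<\alpha(p)<\beta$, let $E_\beta(p)$ be the infimum of the lengths of the paths in a leaf of $V$ from $p$ to $\{\alpha\ge\beta\}$.

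After a unitary change of $x$, we have $\Pi_0=\{x_2=0\}$. Put $u=x_2/x_1$. Since $X(1,0)=0$, we have $Y(1,0)\neq0$. So, for small $|u|$,
$$\alpha\approx|u|,\qquad \dist(p,L)\approx|x_1|,\qquad |V|\approx|x_1|^k,\qquad V(u)=x_1^{k-1}\Delta(1,u),$$
where $V(u)$ is the derivative of $u$ along $V$, and $|\Delta(1,u)|\approx|u|^o$. It follows that, on the leaves in this region,
$$\frac{|dp|}{\dist(p,L)}\approx\frac{|du|}{|u|^o}.$$
Moreover, every path in a small punctured $u$-disc lifts to a leaf, by integrating
$$\frac{d\log x_1}{du}=\frac{X_1(1,u)}{\Delta(1,u)},\qquad \frac{dy}{du}=\frac{x_1Y(1,u)}{\Delta(1,u)}.$$
Therefore $E_\beta(p)\approx\int_{\alpha(p)}^\beta s^{-o}\,ds$ as $\alpha(p)\to0$, and
\begin{equation}\label{exponent}
\lim_{\alpha(p)\to0}\frac{\log E_\beta(p)}{\log(1/\alpha(p))}=o-1.
\end{equation}

If $H$ is $K$-bi-Lipschitz, it changes both $\alpha$ and these lengths by a factor of at most $K^2$. Thus $\wt E_{\beta/K^2}(H(p))\le K^2E_\beta(p)$ for small $\alpha(p)$. Applying \eqref{exponent} on both sides gives $\tilde o\le o$. By symmetry, $\tilde o=o$.
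\end{proof}

Together with Claim~\ref{factor}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $h$ be the equivalence, let $Z,\wt Z$ be defining vector fields, and let $\nu,\tilde\nu$ be their orders. Let $C$ be a separatrix of $Z$. Apply Lemma~\ref{index}(i), taking for $S,\wt S$ the singular sets. It shows that $\wt C=h(C)$ is a separatrix, and that there are Puiseux parametrizations
$$\phi(t)=t^mv+o(t^m),\qquad\tilde\phi(t)=t^m\tilde v+o(t^m)$$
with the same $m$ and with $v,\tilde v\neq0$.

For a multi-index $I$, put $\ell_I=\frac1m\ord(\partial^IZ\circ\phi)$, which may be infinite. Define
$$\lambda(\rho)=\min_{|I|\le\nu}(\ell_I+\rho|I|),\qquad\rho\ge1.$$
This function is continuous and piecewise linear, with finitely many corners. We have $\ell_I\ge\nu-|I|$ for all $|I|\le\nu$, and $\ell_I=0$ for some $|I|=\nu$. Also, $\ell_0$ is finite. Hence
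$$\lambda(1)=\nu,\qquad\lambda(\rho)\le\nu\rho,\qquad\lambda(\rho)=\ell_0\ \text{ for large }\rho.$$
Define $\tilde\ell_I$ and $\tilde\lambda$ in the same way. By Lemma~\ref{index}(i), $\ell_0=\tilde\ell_0$. So it suffices to show that $\lambda$ and $\tilde\lambda$ have the same slope at every $\rho>1$ that is a corner of neither.

Fix such a $\rho$ and a sequence of positive numbers $t_j\to0$. Put $a_j=\phi(t_j)$ and write $h(a_j)=\tilde\phi(\tilde t_j)$. Since $|h(a_j)|\approx|a_j|$, we have $|\tilde t_j|\approx t_j$. Passing to a subsequence, we may assume that $\tilde t_j/t_j$ converges in $\C^*$. Take
$$r_j=t_j^{m\rho},\qquad c_j=t_j^{m\lambda(\rho)},\qquad\tilde c_j=t_j^{m\tilde\lambda(\rho)}.$$
Uniformly for $p$ in compact sets, Taylor's formula gives
$$Z(a_j+r_jp)=\sum_{|I|\le\nu}\frac{\partial^IZ(\phi(t_j))}{I!}\,r_j^{|I|}p^I+O(r_j^{\nu+1}),$$
and $r_j^{\nu+1}=o(c_j)$. So $Z_j$ converges to a non-zero polynomial vector field $W$. Its monomials are those whose indices realize the minimum in $\lambda(\rho)$. Since $\rho$ is not a corner, $W$ is homogeneous, and its degree is the slope of $\lambda$ at $\rho$. The same holds in the target. After passing to a further subsequence, we obtain a limit $(W,\wt W,H)$ of $h$.

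We check the remaining hypotheses of Proposition~\ref{cylinder}, with $L=\C v$ and $\wt L=\C\tilde v$. For $s\in\C$, put
$$t_j(s)=t_j+\frac{s\,r_j}{m\,t_j^{m-1}}.$$
Since $\rho>1$, we have $t_j(s)/t_j\to1$, and therefore $(\phi(t_j(s))-a_j)/r_j\to sv$. Moving the centre from $a_j$ to $\phi(t_j(s))$ does not change the limits of the rescaled Taylor coefficients. Hence $W(p+sv)=W(p)$. In the same way, $\wt W$ is invariant along $\wt L$.

Next, for $0\le\sigma\le1$, write $h(\phi(t_j(\sigma s)))=\tilde\phi(\tilde t_j(\sigma))$. This path stays within distance $O(r_j)=o(|\tilde t_j|^m)$ of $\tilde\phi(\tilde t_j)$. So $(\tilde t_j(\sigma)/\tilde t_j)^m\to1$ uniformly in $\sigma$. Since $\tilde t_j(0)=\tilde t_j$, continuity in $\sigma$ gives $\tilde t_j(1)/\tilde t_j\to1$. It follows that
$$\tilde\phi(\tilde t_j(1))-\tilde\phi(\tilde t_j)=m\,\tilde t_j^{\,m-1}\big(\tilde t_j(1)-\tilde t_j\big)\big(\tilde v+o(1)\big).$$
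Dividing by $r_j$ and taking the limit, we get $H(sv)\in\wt L$. The same argument for $h^{-1}$ gives $H(L)=\wt L$.

By Proposition~\ref{cylinder}, $\deg W=\deg\wt W$. Thus $\lambda-\tilde\lambda$ is constant. It vanishes for large $\rho$, so $\nu=\lambda(1)=\tilde\lambda(1)=\tilde\nu$.
\end{proof}

The next example shows that Theorem~\ref{three} applies to isolated singularities that are not covered by Theorem~\ref{lip}.

\begin{example}
Let $Z=y^a\partial_x+z^b\partial_y+x^c\partial_z$, where $2\le a<b,c$. Its initial part $y^a\partial_x$ has no non-degenerate characteristic direction. The system
$$w_1+1=aw_2,\qquad w_2+1=bw_3,\qquad w_3+1=cw_1$$
has a positive rational solution. Since $abc\neq1$, there are $k_1,k_2,k_3\in\C^*$ such that $-w_1k_1=k_2^a$, $-w_2k_2=k_3^b$ and $-w_3k_3=k_1^c$. Then $(k_1\tau^{-w_1},k_2\tau^{-w_2},k_3\tau^{-w_3})$ is a trajectory of $Z$, and it gives a separatrix as $\tau\to\infty$. So every foliation that is bi-Lipschitz equivalent to this one has algebraic multiplicity $a$.
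\end{example}

\begin{remark}
A vector field in $\C^2$ always has a separatrix \cite{CS}. Regarding it as a vector field in $\C^2\times\C$ and applying Theorem~\ref{three} to $h\times\mathrm{id}$, one recovers the planar bi-Lipschitz theorem of \cite{R16}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CLS} C.~Camacho, A.~Lins Neto and P.~Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.

\bibitem{CS} C.~Camacho and P.~Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{CRS} L.~M.~C\^amara, F.~Reis and J.~E.~Sampaio, \emph{On the topological invariance of the algebraic multiplicity of holomorphic foliations}, arXiv:2407.09306.

\bibitem{Ch} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

\bibitem{FS} A.~Fernandes and J.~E.~Sampaio, \emph{Bi-Lipschitz invariance of the multiplicity}, arXiv:2212.11183.

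\bibitem{GL} Y.-N.~Gau and J.~Lipman, \emph{Differential invariance of multiplicity on analytic varieties}, Invent. Math. 73 (1983), 165--188.

\bibitem{GM} Y.~Genzmer and R.~Mol, \emph{The Poincar\'e problem in the dicritical case}, arXiv:1608.07217.

\bibitem{GoL} X.~G\'omez-Mont and I.~Luengo, \emph{Germs of holomorphic vector fields in $\C^3$ without a separatrix}, Invent. Math. 109 (1992), 211--219.

\bibitem{King} H.~C.~King, \emph{Topological type of isolated critical points}, Ann. of Math. 107 (1978), 385--397.

\bibitem{NP} W.~D.~Neumann and A.~Pichon, \emph{Lipschitz geometry of complex curves}, J. Singul. 10 (2014), 225--234.

\bibitem{OAI} OpenAI, \emph{Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{R09} R.~Rosas, \emph{The differentiable-invariance of the algebraic multiplicity of a holomorphic vector field}, J. Differential Geom. 83 (2009), 337--376.

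\bibitem{R10} R.~Rosas, \emph{The $C^1$ invariance of the algebraic multiplicity of a holomorphic vector field}, Ann. Inst. Fourier 60 (2010), 2115--2135.

\bibitem{R16} R.~Rosas, \emph{Bilipschitz invariants for germs of holomorphic foliations}, Int. Math. Res. Not. IMRN (2016); arXiv:1308.3470.

\bibitem{Saeki} O.~Saeki, \emph{Topological types of complex isolated hypersurface singularities}, Kodai Math. J. 12 (1989), 23--29.

\bibitem{S16} J.~E.~Sampaio, \emph{Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. 22 (2016), 553--559.

\bibitem{S20} J.~E.~Sampaio, \emph{Differential invariance of the multiplicity of real and complex analytic sets}, arXiv:2009.13643.

\end{thebibliography}

\end{document}
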